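\documentclass[12pt,reqno,a4paper]{article}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[inner=2.3cm,outer=2.3cm,top=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Kin}{K^{\mathrm{in}}}
\newcommand{\Kout}{K^{\mathrm{out}}}

\title{Mather-type admissibility and nonuniform hyperbolicity without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
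We study strongly measurable linear cocycles on separable Banach spaces over an aperiodic base. For compact, log-integrable cocycles over an ergodic base, Chemnitz and Dragi\v cevi\'c characterized tempered exponential dichotomies by the admissibility of a pair of weighted $L^\infty$-spaces. We remove compactness and ergodicity, and we allow essentially arbitrary function spaces. In particular, a log-integrable cocycle has a tempered exponential dichotomy exactly when every bounded continuous input has a unique measurable output. We prove that the integrability condition is optimal, and we determine what admissibility means in its absence. As an application, we characterize tempered dichotomies of arbitrary cocycles by one admissible pair of sequence spaces.
\end{abstract}

\section{Introduction}
A linear dynamical system is hyperbolic if its state space splits into an exponentially contracting and an exponentially expanding part. The splitting is rarely known in advance, so one looks for criteria that do not mention it. The model for such criteria is a theorem of Mather~\cite{Mather}: a diffeomorphism of a compact manifold is Anosov if and only if $\Id-\mathbb A$ is invertible, where $\mathbb A$ is the push-forward on continuous vector fields.

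For a linear cocycle on a Banach space $X$, with generator $A$ and base $\sigma\colon\Omega\to\Omega$, the corresponding equation is
\begin{equation}\label{adm}
f(\omega)-A(\sigma^{-1}\omega)f(\sigma^{-1}\omega)=g(\omega).
\end{equation}
A pair of spaces $(\cY_1,\cY_2)$ is \emph{admissible} if every input $g\in\cY_2$ has exactly one output $f\in\cY_1$. The description of \emph{uniform} hyperbolicity in these terms is presented in~\cite{CL}. A parallel theory, going back to Chow and Leiva~\cite{ChowLeiva}, uses spaces of sequences along individual orbits.

Over a probability-preserving base, \emph{nonuniform} hyperbolicity is expressed by a tempered exponential dichotomy. Its earlier Mather-type descriptions involve Lyapunov norms, which are hard to find unless the dichotomy is already known; see the discussion in~\cite{CD}. Chemnitz and Dragi\v cevi\'c~\cite[Theorem 1]{CD} gave a description without such norms. They proved that a tempered dichotomy is equivalent to the admissibility of $(L^\infty,L^\infty_C)$, and also to that of $(L^\infty_C,L^\infty)$, for some measurable weight $C$. They assume that the base is ergodic and aperiodic, that $\log^+\|A\|$ is integrable, and that the cocycle is compact, or quasi-compact with negative index of compactness. Under these assumptions the multiplicative ergodic theorem supplies the splitting, and the task is to exclude a zero Lyapunov exponent.

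The orbitwise theory has a similar limitation. Dragi\v cevi\'c, Zhang and Zhou~\cite{DZZ} need only one admissible pair when the multiplicative ergodic theorem applies (see also~\cite{AD}). For general cocycles they use three pairs, whose norms contain both a tempered weight and an exponential rate.

Our aim is a characterization that needs no compactness of any kind. The splitting and the exponential rate must then be extracted from~\eqref{adm} alone, and both parts of the splitting may be infinite-dimensional. Throughout, $X$ is separable and the base is aperiodic, but not necessarily ergodic. The definitions are collected in Section~\ref{sec:prelim}. A \emph{function space} is any complete metrizable space of measurable functions that embeds continuously in $L^0$ and contains some $L^\infty_C$.

\begin{theorem}\label{main}
Let $\cA$ be a linear cocycle with $\log^+\|A(\cdot)\|\in L^1(\Omega,\mathbb R)$, and let $0<p\le q\le\infty$. The following are equivalent:
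\begin{enumerate}[(i)]
\item $\cA$ admits a tempered exponential dichotomy;
\item the pair $(L^p,L^q_C)$ is admissible for some weight $C$;
\item the pair $(L^p_C,L^q)$ is admissible for some weight $C$;
\item some pair of function spaces is admissible;
\item for every bounded continuous $g\colon\Omega\to X$, equation~\eqref{adm} has a unique measurable solution.
\end{enumerate}
\end{theorem}

The theorem of~\cite{CD} is the equivalence of $(i)$--$(iii)$ for $p=q=\infty$, compact cocycles and an ergodic base. In that setting we show, in addition, that the mere existence of solutions suffices (Theorem~\ref{thm:exist} and Remark~\ref{rem:compact}).

The integrability condition is optimal: over an ergodic base, no non-integrable bound on $\log^+\|A\|$ can replace it (Proposition~\ref{prop:sharp}). Our second theorem describes what happens without it. It involves the space $\cT$ of tempered functions, and \emph{measurable} exponential dichotomies, whose bound depends on both the initial and the final point and need not be tempered.

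\begin{theorem}\label{main2}
Let $\cA$ be an arbitrary linear cocycle, and let $0<p\le q\le\infty$.
\begin{enumerate}[(a)]
\item $\cA$ admits a measurable exponential dichotomy if and only if some pair of function spaces is admissible.
\item The existence of a tempered exponential dichotomy is equivalent to each of the following: $(L^p,L^q_C)$ is admissible for some tempered weight $C$; $(L^p_C,L^q)$ is admissible for some tempered weight $C$; $(\cT,\cT)$ is admissible.
\end{enumerate}
\end{theorem}

The step that replaces the multiplicative ergodic theorem is Lemma~\ref{lem:three}. It says that if bounded inputs have measurable outputs, then, after inducing on a suitable set, every orbit $(\xi_n)$ of the adjoint cocycle satisfies
\[
\|\xi_n\|\le\theta\,(\|\xi_{n-1}\|+\|\xi_{n+1}\|),
\]
with $\theta>0$ as small as we wish. The difficulty is that outputs are controlled only in probability, with an exceptional set that depends on the input.

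Several ingredients have precedents. Inducing and the construction of test functions on towers are used in~\cite{CD}. The displayed inequality is a form of uniform noncriticality, cf.~\cite{Palmer}. In uniform settings, the duality between solvability and expansivity of the adjoint appears in~\cite{Mane,DP1}, and shadowing is described by exponentially decaying nonlinear Green families in~\cite{DP2}.

Section~\ref{sec:forward} derives admissibility from a dichotomy. Section~\ref{sec:converse} constructs a measurable dichotomy from admissibility. Section~\ref{sec:tempered} shows when this dichotomy is tempered and completes the proofs of both theorems. Section~\ref{sec:sharp} contains the counterexamples, and Section~\ref{sec:orbits} the application to admissibility along orbits.

\section{Preliminaries}\label{sec:prelim}
Let $X\neq\{0\}$ be a separable real or complex Banach space. Let $\PP$ be a Borel probability measure on a Polish space $\Omega$, and let $\sigma$ be a Borel automorphism that preserves $\PP$ and whose periodic points form a nullset. We discard invariant nullsets without comment.

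A \emph{linear cocycle} is given by a generator $A\colon\Omega\to\mathcal L(X)$ such that $\omega\mapsto A(\omega)x$ is measurable for all $x\in X$. We put $\cA(\omega,0)=\Id$ and $\cA(\omega,n)=A(\sigma^{n-1}\omega)\cdots A(\omega)$ for $n\ge1$. By separability, $(\omega,x)\mapsto\cA(\omega,n)x$ and $\omega\mapsto\|\cA(\omega,n)\|$ are measurable.

We use the following \emph{selection theorem}~\cite[Theorems 18.1 and 21.10]{Kechris}. If $Z$ is Polish and $Q\subset\Omega\times Z$ is Borel, then the projection of $Q$ to $\Omega$ is measurable for the completion of $\PP$, and there is a Borel map $z$ with $(\omega,z(\omega))\in Q$ for a.e.~$\omega$ in this projection.

A \emph{weight} is a random variable $C\colon\Omega\to(0,\infty)$. It is \emph{tempered} if $\frac1n\log C(\sigma^n\omega)\to0$ a.e.\ as $n\to\pm\infty$. Invariant weights are tempered, as are sums, products and reciprocals of tempered weights. For $\varphi\ge0$ we write
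\[
\varphi^{(\varepsilon)}(\omega):=\sup_{n\in\ZZ}e^{-\varepsilon|n|}\varphi(\sigma^n\omega).
\]
If $K\ge1$ is tempered and $\varepsilon$ is an invariant weight, then $K^{(\varepsilon)}$ is finite. It is also tempered, since $K^{(\varepsilon)}\circ\sigma^m\le e^{\varepsilon'|m|}K^{(\varepsilon')}$ for $0<\varepsilon'\le\varepsilon$.

An \emph{invariant splitting} is a strongly measurable family of bounded projections $\Pi^s(\omega)$ such that $\Pi^s(\sigma\omega)A(\omega)=A(\omega)\Pi^s(\omega)$ and $A(\omega)$ maps $\ker\Pi^s(\omega)$ bijectively onto $\ker\Pi^s(\sigma\omega)$. Put $\Pi^u=\Id-\Pi^s$. Taking inverses defines $\cA(\omega,n)$ on $\ker\Pi^s(\omega)$ for $n<0$. The \emph{Green function} is
\[
\cG(\omega,n):=\begin{cases}\cA(\omega,n)\Pi^s(\omega),&n\ge0,\\-\cA(\omega,n)\Pi^u(\omega),&n<0.\end{cases}
\]
It is strongly measurable. For $n<0$, this follows by applying the selection theorem to the equations that determine $\cG(\omega,n)v$, with $v$ in a countable dense set.

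\begin{definition}\label{def:ED}
An invariant splitting is a \emph{measurable exponential dichotomy} if there are an invariant weight $\lambda$ and a weight $K\ge1$ such that
\begin{equation}\label{MED}
\|\cG(\omega,n)\|\le K(\omega)K(\sigma^n\omega)e^{-\lambda(\omega)|n|}\quad\text{for a.e.~$\omega$ and all $n\in\ZZ$.}
\end{equation}
It is a \emph{tempered exponential dichotomy} if there are an invariant weight $\lambda$ and a tempered weight $K\ge1$ such that
\begin{equation}\label{TED}
\|\cG(\omega,n)\|\le K(\omega)e^{-\lambda(\omega)|n|}\quad\text{for a.e.~$\omega$ and all $n\in\ZZ$.}
\end{equation}
\end{definition}

The second notion is the one in~\cite{DZZ}. Over an ergodic base $\lambda$ is constant, and it is the notion in~\cite{CD}.

An \emph{F-space} is a topological vector space whose topology comes from a complete translation-invariant metric. The open mapping and closed graph theorems hold for F-spaces~\cite[Theorems 2.11 and 2.15]{Rudin}. Let $L^0$ be the F-space of measurable maps $\Omega\to X$, modulo nullsets, with convergence in probability. The Mather operator $[\mathbb Af](\omega)=A(\sigma^{-1}\omega)f(\sigma^{-1}\omega)$ is continuous on $L^0$, and~\eqref{adm} is understood as the identity $f-\mathbb Af=g$ in $L^0$.

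For a weight $C$ and $0<p\le\infty$, let $L^p_C$ consist of those $f\in L^0$ with $C\|f\|\in L^p(\Omega,\mathbb R)$. Here and below, $\|f\|$ is the pointwise norm. We write $L^p$ if $C\equiv1$. The Banach space of bounded continuous maps $\Omega\to X$ is denoted by $BC$.

\begin{definition}
A \emph{function space} is an F-space $\cY\subset L^0$ with continuous inclusion that contains $L^\infty_C$ for some weight $C$. A pair $(\cY_1,\cY_2)$ of spaces of measurable maps is \emph{admissible} if for every $g\in\cY_2$ there is exactly one $f\in\cY_1$ with $f-\mathbb Af=g$.
\end{definition}

All $L^p_C$ and $L^0$ are function spaces. So is
\[
\cT:=\{f\in L^0:1+\|f\|\text{ is tempered}\},
\]
with the metric given by $\sum_{k\ge1}2^{-k}\int\min\{1,\|f\|^{(1/k)}\}\,d\PP$. Indeed, a Cauchy sequence has a subsequence $(f^j)$ with $\sum_j\|f^{j+1}-f^j\|^{(1/k)}<\infty$ a.e.\ for every $k$, which gives completeness. By the Borel--Cantelli lemma, $L^p_C\subset\cT$ whenever $C$ is tempered.

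When $\omega$ is fixed, we write $\varphi_n=\varphi(\sigma^n\omega)$ for functions $\varphi$ on $\Omega$, and
\[
A_{n,m}=\cA(\sigma^m\omega,n-m),\qquad G_{n,m}=\cG(\sigma^m\omega,n-m),\qquad(\Delta x)_n=x_n-A_{n,n-1}x_{n-1}
\]
for sequences $x$ in $X$. The \emph{impulse} $\delta_mv$ is the sequence equal to $v$ at time $m$ and to $0$ elsewhere. Intervals of times are intervals in $\ZZ$.

A measurable set $E$ is \emph{sweeping} if a.e.~orbit meets it. In that case, a.e.~$\omega$ has \emph{visit times} $\dots<t_{-1}<t_0\le0<t_1<\dots$ to $E$. We call the intervals $[t_j,t_{j+1})$ \emph{blocks}, and $\sigma^{t_j}\omega$ the \emph{base point} of the block. Kac's formula states that
\begin{equation}\label{kac}
\int_\Omega\varphi\,d\PP=\int_E\sum_{0\le n<t_1}\varphi\circ\sigma^n\,d\PP\qquad\text{for measurable }\varphi\ge0.
\end{equation}
By Birkhoff's theorem, $j/t_j$ converges to an invariant weight $\rho_E$ as $j\to\pm\infty$. Hence the endpoints of the block containing $n$ are $n+o(|n|)$. This gives the first part of the next lemma and, with Birkhoff's theorem, the second.

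\begin{lemma}\label{lem:blocks}
Let $E$ be sweeping. If $K\ge1$ is tempered, then so is $\max_{t_0\le n\le t_1}K_n$. If $\varphi\ge0$ is integrable, then $\exp\sum_{t_0\le n<t_1}\varphi_n$ is tempered.
\end{lemma}

Finally, a set $H$ is \emph{$N$-sparse} if $H\cap\sigma^nH=\emptyset$ for $0<n<N$. By aperiodicity, every set of positive measure has an $N$-sparse subset of positive measure. Consider a maximal family of $N$-sparse sets of positive measure whose saturations $\bigcup_{n\in\ZZ}\sigma^nH$ are pairwise disjoint. The family is countable, and its union is a sweeping set of measure at most $1/N$. We refer to this argument as \emph{exhaustion}.

\section{Dichotomy implies admissibility}\label{sec:forward}
This direction rests on the classical Green series, as in~\cite[Section 3]{CD}. We will need that uniqueness holds among all measurable functions.

\begin{proposition}\label{prop:forward}
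Suppose that $\cA$ admits a measurable exponential dichotomy, and set
\[
\Kin(\omega)=1+\sup_{n\in\ZZ}e^{\sqrt{|n|}}\|\cG(\omega,n)\|,\qquad\Kout(\omega)=1+\sup_{n\in\ZZ}e^{\sqrt{|n|}}\|\cG(\sigma^{-n}\omega,n)\|.
\]
\begin{enumerate}[(a)]
\item $\Id-\mathbb A$ is injective on $L^0$, and $(L^\infty_D,L^\infty_C)$ is admissible for some weights $C,D$.
\item If $\Kin$ and $\Kout$ are finite a.e., then the pairs $(L^p,L^q_{\Kin})$ and $(L^p_{1/\Kout},L^q)$ are admissible for $0<p\le q\le\infty$, and so is $(L^0,BC)$.
\item If the dichotomy is tempered, then $\Kin$ and $\Kout$ are tempered and $(\cT,\cT)$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
If $f=\mathbb Af$, then $\cG(\sigma^{-n}\omega,n)f(\sigma^{-n}\omega)$ equals $\Pi^s(\omega)f(\omega)$ for $n\ge0$ and $-\Pi^u(\omega)f(\omega)$ for $n<0$. Its norm is at most $K(\omega)e^{-\lambda(\omega)|n|}(K\|f\|)(\sigma^{-n}\omega)$, which tends to $0$ in probability as $|n|\to\infty$. Thus $f=0$, and only existence remains to be shown in each case.

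The operator $\cG(\omega,n)-A(\sigma^{n-1}\omega)\cG(\omega,n-1)$ is $\Id$ for $n=0$ and vanishes otherwise. Hence
\[
f(\omega):=\sum_{n\in\ZZ}\cG(\sigma^{-n}\omega,n)g(\sigma^{-n}\omega)
\]
solves~\eqref{adm} whenever the series converges absolutely a.e. By~\eqref{MED}, part $(a)$ follows with $C=K$ and $1/D=K\sum_ne^{-\lambda|n|}$.

For $(b)$, put $P\varphi=\sum_ne^{-\sqrt{|n|}}\varphi\circ\sigma^{-n}$. Since $\|\cdot\|_p^{\min\{p,1\}}$ is subadditive, $P$ maps $L^p(\Omega,\mathbb R)$, and hence its subspace $L^q(\Omega,\mathbb R)$, into $L^p(\Omega,\mathbb R)$. The series for $f$ is dominated both by $P(\Kin\|g\|)$ and by $\Kout P(\|g\|)$. This proves $(b)$.

For $(c)$, let $c=\sup_ne^{\sqrt{|n|}-\lambda|n|/2}$, which is an invariant weight. By~\eqref{TED}, we have $\Kin\le1+cK$ and $\Kout\le1+cK^{(\lambda/2)}$. If $g\in\cT$, the series is dominated by the tempered weight $(K(1+\|g\|))^{(\lambda/2)}\sum_ne^{-\lambda|n|/2}$.
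\end{proof}

\section{From admissibility to measurable dichotomy}\label{sec:converse}
No integrability is assumed in this section. We call $\cA$ \emph{solvable} if~\eqref{adm} has a measurable solution for every $g\in\cY$, where either $\cY=L^\infty_C$ for some weight $C$, or $\cY=BC$. In the second case we put $C\equiv1$.

\begin{theorem}\label{thm:converse}
If some pair of function spaces is admissible, or if $(L^0,BC)$ is admissible, then $\cA$ admits a measurable exponential dichotomy.
\end{theorem}

\begin{theorem}\label{thm:exist}
Suppose that for a.e.~$\omega$ there is a subspace $V(\omega)\subset X$ of finite codimension with $\sup_{n\ge0}\|\cA(\omega,n)|_{V(\omega)}\|<\infty$. If $\cA$ is solvable, then it admits a measurable exponential dichotomy.
\end{theorem}

The proofs require four auxiliary results. The first makes solvability quantitative.

\begin{lemma}\label{lem:open}
Let $\cA$ be solvable, let $F$ be a measurable set on which $C$ is bounded, and let $\varepsilon>0$. There is $M>0$ such that for every measurable $g$ with $\|g\|\le\mathbf 1_F$ and every $\beta>0$, some $f\in L^0$ satisfies
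\[
\PP(\|f\|\ge M)\le\varepsilon\qquad\text{and}\qquad\PP(f-\mathbb Af\ne g)\le\beta.
\]
\end{lemma}

\begin{proof}
The pairs $(f,g)$ with $f-\mathbb Af=g$ form a closed subspace of the F-space $L^0\times\cY$. Its projection to $\cY$ is surjective, hence open. Thus every $g$ in some ball around $0$ in $\cY$ has a solution with $\PP(\|f\|\ge1)\le\varepsilon$. For $\cY=L^\infty_C$, the claim follows by scaling. For $\cY=BC$, we first change $g$ on a set of measure at most $\beta$ into a continuous map with values in the closed unit ball. This is possible by Lusin's theorem and Dugundji's extension theorem~\cite{Dugundji}.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\cA$ be solvable and $\theta>0$. There is a sweeping set $E$ such that for a.e.~$\omega$, all visit times $a<m<b$ to $E$ and all $\xi\in X^*$,
\begin{equation}\label{three}
\|A_{b,m}^*\xi\|\le\theta\big(\|A_{b,a}^*\xi\|+\|\xi\|\big).
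\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction.} By exhaustion, it suffices to find a set $E$ of positive measure with property~\eqref{three} inside any given invariant set of positive measure. Choose in that set a subset $F$ of positive measure on which $C$ is bounded. Consider the first return map to $F$, which is aperiodic and preserves the normalized measure, and the induced cocycle, whose generator is $\cA(\omega,\tau(\omega))$ with $\tau$ the first return time.

Extend an input on $F$ by zero and take $f$ from Lemma~\ref{lem:open}. Then $f|_F$ solves the induced equation at $\sigma^{\tau(\omega)}\omega$, unless~\eqref{adm} fails at one of the points $\sigma^n\omega$ with $0<n\le\tau(\omega)$. By Kac's formula, this happens on a set of $\PP$-measure at most $\beta$. So the conclusion of Lemma~\ref{lem:open} holds for the induced cocycle on its whole base. For $E\subset F$, property~\eqref{three} means the same for both cocycles. We may therefore assume that the conclusion of Lemma~\ref{lem:open} holds with $F=\Omega$. Fix the constant $M$ corresponding to $\varepsilon=1/30$.

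\emph{Step 2: A maximal inequality.} Let $Y$ be a countable dense subset of the unit ball of $X$. Call a finite interval $I=[a,b]$ \emph{bad} for $\omega$ if there is $y\in Y^I$ with the following property: every $x\in X^I$ satisfying
\begin{equation}\label{finite}
(\Delta x)_n=y_n,\qquad a<n\le b,
\end{equation}
has $\|x_n\|\ge M$ for at least $|I|/6$ indices $n\in I$. We call $y$ a \emph{witness}. The solutions of~\eqref{finite} depend continuously on $x_a$, and the condition on $x$ is closed. It can thus be tested on countably many values of $x_a$, and being a witness is a measurable condition on $\omega$. Also, $I$ is bad for $\omega$ exactly when $I-m$ is bad for $\sigma^m\omega$.

Let $U$ be the set of $\omega$ for which $0$ lies in a bad interval. We claim that
\begin{equation}\label{max}
\PP(U)\le2/5.
\end{equation}
Define $U_N$ in the same way, using only intervals with $|I|\le N$. Fix $\beta>0$ and a sweeping set $H$ with $\PP(H)\le\beta$. In each block of $H$, consider the bad intervals with $|I|\le N$ that are contained in the block. Choose pairwise disjoint ones covering at least half of their union. This is possible because a minimal subcover splits into two disjoint families. Choose also a witness for each selected interval. There are countably many possible choices, so we can make them measurably in the base point of the block.

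Let $U'$ be the set of $\omega$ for which $0$ lies in a selected interval. If the orbit of $\omega\in U_N$ avoids $H$ during $[-N,N]$, then $0$ lies in one of the intervals considered in its block. Hence~\eqref{kac} gives
\[
\PP(U_N)\le2\,\PP(U')+(2N+1)\beta.
\]
Let $g$ be given by the witnesses on the selected intervals and by $0$ elsewhere, and take $f$ from Lemma~\ref{lem:open}. On a selected interval $I$, either the equation fails somewhere, or $(f_n)_{n\in I}$ satisfies~\eqref{finite}. In both cases,
\[
|I|\le6\,\#\{n\in I:\|f_n\|\ge M\}+N\,\#\{n\in I:(\Delta f)_n\ne g_n\}.
\]
By~\eqref{kac}, $\PP(U')\le6/30+N\beta$. Letting $\beta\to0$ and then $N\to\infty$ proves~\eqref{max}.

\emph{Step 3: Adjoint orbits concentrate near the endpoints.} Let $a<b$ with $\sigma^a\omega,\sigma^b\omega\notin U$, and let $\xi\in X^*$. For $n\in[a,b]$ put
\[
\xi_n=A_{b,n}^*\xi,\qquad d(n)=\min\{n-a,b-n\},\qquad S=\sum_{n=a}^b\|\xi_n\|.
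\]
We claim that for every integer $r\ge1$,
\begin{equation}\label{whitney}
\sum_{d(n)\ge r}\|\xi_n\|\le\frac{16M}{r}\,S.
\end{equation}
Let $J$ be the set of $n\in[a,b]$ with $d(n)=n-a$ and $r\le d(n)<2r$. If $J$ is nonempty, then $J=[a+r,c]$ with $c<a+2r$ and $c+r\le b$. The interval $I=[a,c+r]$ has at most $3r$ elements, and it is not bad because it contains $a$. Choose $y_n\in Y$ with $\operatorname{Re}\xi_n(y_n)\ge\|\xi_n\|/2$. There is then a solution $x$ on $I$ with input $y$ such that $\|x_n\|\ge M$ for fewer than $r/2$ indices.

The set $I\setminus J$ consists of $r$ indices on each side of $J$. On each side, more than $r/2$ of them satisfy $\|x_n\|<M$. Among these, let $s$ on the left and $t$ on the right minimize $\|\xi_n\|$, so that $\|\xi_s\|+\|\xi_t\|\le2S/r$. Since $\xi_n(y_n)=\xi_n(x_n)-\xi_{n-1}(x_{n-1})$, we obtain
\[
\sum_{n\in J}\|\xi_n\|\le2\operatorname{Re}\sum_{s<n\le t}\xi_n(y_n)=2\operatorname{Re}\big(\xi_t(x_t)-\xi_s(x_s)\big)\le\frac{4M}{r}\,S.
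\]
The same argument, with an interval $I$ ending at $b$, covers the indices with $d(n)=b-n$. Thus the sum over $r\le d(n)<2r$ is at most $8MS/r$. Adding these bounds for $r,2r,4r,\dots$ gives~\eqref{whitney}.

\emph{Step 4: Choice of $E$.} Fix an integer $k\ge32M$ and let $\Gamma(\omega)=\sum_{i=0}^k\|\cA(\sigma^{-i}\omega,i)\|$. If $b-a\ge k$ in Step 3, then~\eqref{whitney} yields
\begin{equation}\label{ends}
S\le2\sum_{d(n)<k}\|\xi_n\|\le2\big(\Gamma_{a+k}\|\xi_{a+k}\|+\Gamma_b\|\xi_b\|\big).
\end{equation}
By~\eqref{max}, the set $\{\Gamma\le\gamma\}\setminus(U\cup\sigma^kU)$ has positive measure for some $\gamma$. Let $E$ be an $r$-sparse subset of it of positive measure, where $r\ge32M\gamma/\theta$. For visit times $a<m<b$ to $E$, we can apply~\eqref{whitney} and~\eqref{ends} to the interval $[a-k,b]$. As $m$ is at distance at least $r$ from its endpoints,
\[
\|\xi_m\|\le\frac{16M}{r}\cdot2\gamma\,(\|\xi_a\|+\|\xi_b\|)\le\theta\,(\|\xi_a\|+\|\xi_b\|).\qedhere
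\]
\end{proof}

Next we pass from the adjoint back to $X$.

\begin{proposition}\label{prop:decay}
Let $\cA$ be solvable. There are an invariant weight $\lambda$ and a weight $K\ge1$ such that for a.e.~$\omega$ and every $v\in X$, some $x\in X^\ZZ$ satisfies
\begin{equation}\label{decay}
\Delta x=\delta_0v,\qquad\|x_n\|\le K(\omega)K(\sigma^n\omega)e^{-\lambda(\omega)|n|}\|v\|\quad(n\in\ZZ).
\end{equation}
\end{proposition}

\begin{proof}
Take $E$ from Lemma~\ref{lem:three} with $\theta=1/16$, and put $W(\omega)=1+\|A_{0,t_0}\|+\|A_{0,t_{-1}}\|$. Let $a<m<b$ be consecutive visit times, and let $B$ be the closed unit ball of $X$. The right-hand side of~\eqref{three} is the supremum of $\operatorname{Re}\xi$ over the convex set $\theta A_{b,a}B+\theta B$. By the Hahn--Banach theorem, the closure of this set contains $A_{b,m}B$. So for every $v'\in X$ there are $u,w\in X$ with
\[
A_{b,m}v'=A_{b,a}u+w,\qquad\|u\|,\|w\|\le\|v'\|/8.
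\]
Define $z_n=-A_{n,a}u$ for $a\le n<m$, $z_n=A_{n,m}v'-A_{n,a}u$ for $m\le n<b$, and $z_n=0$ otherwise. Then
\begin{equation}\label{split}
\delta_mv'=\Delta z+\delta_au+\delta_bw,\qquad\|z_n\|\le W_n\|v'\|.
\end{equation}

Now let $v\in X$ and $c(\omega)=\max_{0\le n\le t_1}\|A_{n,0}\|$. Put $z'_n=A_{n,0}v$ for $0\le n<t_1$ and $z'_n=0$ otherwise, so that $\delta_0v=\Delta z'+\delta_{t_1}A_{t_1,0}v$. Regard the last impulse as generation $0$. Applying~\eqref{split} to every impulse of generation $k$ produces generation $k+1$. The impulses of generation $k$ have total norm at most $4^{-k}c\|v\|$, and they are located at times $t_i$ with $|i-1|\le k$.

Let $x$ be the sum of $z'$ and all the sequences $z$ that arise. For $n\in\ZZ$, let $i=i(n)$ satisfy $t_i\le n<t_{i+1}$. Only impulses at $t_i$ and $t_{i+1}$ contribute to $x_n$, and their generation is at least $|i|-1$. Hence the sum converges absolutely at each time, $\Delta x=\delta_0v$, and
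\[
\|x_n\|\le7c(\omega)\,W_n\,4^{-|i(n)|}\|v\|.
\]
Put $\lambda=\rho_E$. Since $i(n)/n\to\lambda$ and $4>e$, the random variable $c'=\sup_ne^{\lambda|n|}4^{-|i(n)|}$ is finite. Thus~\eqref{decay} holds with $K=\max\{W,7cc'\}$.
\end{proof}

The solutions in~\eqref{decay} need not be unique. The next lemma shows that this is the only obstruction to a dichotomy.

\begin{lemma}\label{lem:alt}
Let $\cA$ be solvable, with $K$ as in Proposition~\ref{prop:decay}, and suppose that $\cA$ has no measurable exponential dichotomy. Then there are constants $\mu,\eta>0$, an integer $N$ with $\sum_{|n|\ge N}e^{-\mu|n|}\le\eta$, an $N$-sparse set $H$ of positive measure, and a measurable map $x\colon H\to X^\ZZ$ such that for all $\omega\in H$ and $n\in\ZZ$,
\begin{equation}\label{homoclinic}
\Delta x(\omega)=0,\qquad\|x_n(\omega)\|\le K(\sigma^n\omega)e^{-\mu|n|},\qquad\|x_0(\omega)\|\ge2\eta K(\omega).
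\end{equation}
\end{lemma}

\begin{proof}
Consider the Borel set
\[
Q=\{(\omega,x)\in\Omega\times X^\ZZ:\Delta x=0,\ x_0\ne0,\ \|x_n\|\le K(\sigma^n\omega)e^{-\lambda(\omega)|n|}\text{ for all }n\}.
\]
If its projection to $\Omega$ has positive measure, we select $x(\omega)$ measurably. We restrict to a set of positive measure on which $\lambda$ and $\|x_0\|/K$ are bounded away from $0$, and then to a sufficiently sparse subset. This gives the assertion. It remains to show that $\cA$ has a measurable dichotomy if the projection is a nullset.

Let $\cS(\omega)$ be the space of sequences with $\sup_ne^{\lambda(\omega)|n|}\|x_n\|/K_n<\infty$. It is stable under truncation and under changing finitely many terms, and the shift maps it onto $\cS(\sigma\omega)$. By shifting and scaling, our assumption implies that $\Delta$ is injective on $\cS(\omega)$ for a.e.~$\omega$.

Let $X^s(\omega)$ consist of the vectors whose forward orbit, extended by zero, lies in $\cS(\omega)$. Let $X^u(\omega)$ consist of the vectors $v$ having a backward orbit $(x_n)_{n\le0}$ with $x_0=v$ that, extended by zero, lies in $\cS(\omega)$. These are linear subspaces, and
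\[
A(\omega)X^s(\omega)\subset X^s(\sigma\omega),\qquad A(\omega)X^u(\omega)=X^u(\sigma\omega).
\]
Injectivity of $\Delta$ gives $X^s(\omega)\cap X^u(\omega)=\{0\}$. Since $\ker A(\omega)\subset X^s(\omega)$, the operator $A(\omega)$ is injective on $X^u(\omega)$.

For $v\in X$, take $x$ from~\eqref{decay}. Then $v=x_0-A_{0,-1}x_{-1}$, where $x_0\in X^s(\omega)$ and $x_n\in X^u(\sigma^n\omega)$ for $n<0$. Hence $X=X^s(\omega)\oplus X^u(\omega)$, and the projection $\Pi^s(\omega)v=x_0$ has norm at most $K(\omega)^2$. As $x$ is the only solution of $\Delta x=\delta_0v$ in $\cS(\omega)$, the selection theorem shows that $\Pi^s(\omega)v$ is measurable for $v$ in a countable dense set, and hence for all $v$. So $\Pi^s$ is an invariant splitting. Finally, $x_n=\cG(\omega,n)v$ for all $n$, and~\eqref{decay} becomes~\eqref{MED}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
In both cases $\cA$ is solvable. Suppose that there is no measurable dichotomy. Take $H$ and $x$ from Lemma~\ref{lem:alt}, and put $x=0$ outside $H$. For measurable $z\colon\Omega\to X^\ZZ$ define
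\[
[\Sigma z](\omega):=\sum_{n\in\ZZ}z_n(\sigma^{-n}\omega).
\]
If the series converges absolutely a.e., a shift of the index gives $(\Id-\mathbb A)\Sigma z=\Sigma(\Delta z)$.

By~\eqref{homoclinic}, the $n$-th term of $h:=\Sigma x$ has norm at most $K(\omega)e^{-\mu|n|}$. Thus $h\in L^0$ and $h=\mathbb Ah$. Since $H$ is $N$-sparse, $\|h\|\ge\eta K$ on $H$. This contradicts the admissibility of $(L^0,BC)$.

Now let $(\cY_1,\cY_2)$ be an admissible pair of function spaces. We do not know that $h\in\cY_1$, so we approximate $h$. Choose a weight $D$ with $L^\infty_D\subset\cY_1\cap\cY_2$. The solution operator $R\colon L^\infty_D\to\cY_1$ has closed graph, because both spaces embed continuously in $L^0$. Hence $R$ is continuous.

Shrinking $H$ before defining $h$, we may assume that for some constant $\gamma$ the orbit of each $\omega\in H$ visits $\{DK\le\gamma\}$ infinitely often in both directions. For $j\ge1$, let $a_j(\omega)\le-j$ and $b_j(\omega)\ge j$ be the nearest such visit times. Choose $H_j\subset H$ with $\PP(H\setminus H_j)\le2^{-j}$ on which $\max_{a_j\le n\le b_j}D_nK_n$ is bounded. Let $x^j_n(\omega)=x_n(\omega)$ if $\omega\in H_j$ and $a_j\le n<b_j$, and $x^j_n(\omega)=0$ otherwise. Put $h^j=\Sigma x^j$.

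By the choice of $H_j$, we have $h^j\in L^\infty_D\subset\cY_1$. By the Borel--Cantelli lemma and dominated convergence, $h^j\to h$ a.e. On $H_j$ we have $\Delta x^j=\delta_{a_j}x_{a_j}-\delta_{b_j}x_{b_j}$, and therefore
\[
D\,\|h^j-\mathbb Ah^j\|\le\gamma\sum_{|n|\ge j}e^{-\mu|n|}.
\]
So $h^j-\mathbb Ah^j\to0$ in $L^\infty_D$. Uniqueness in $\cY_1$ gives $h^j=R(h^j-\mathbb Ah^j)$, which tends to $0$ in $\cY_1$ and hence in probability. Thus $h=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Otherwise, take $H$ and $x$ from Lemma~\ref{lem:alt}. Fix $\omega\in H$ that returns to $H$ infinitely often and for which $V(\omega)$ exists. Let $d$ be the codimension of $V(\omega)$, and let $L=\sup_{n\ge0}\|\cA(\omega,n)|_{V(\omega)}\|$. Given return times $0<n_0<\dots<n_d$, choose scalars $c_i$ with $\max_i|c_i|=1$ such that the sequence
\[
y_n=\sum_{i=0}^dc_i\,x_{n-n_i}(\sigma^{n_i}\omega)
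\]
satisfies $y_0\in V(\omega)$. We have $\Delta y=0$. If $|c_i|=1$, then~\eqref{homoclinic} and sparseness give
\[
\eta\le\|y_{n_i}\|\le L\|y_0\|\le L(d+1)K(\omega)e^{-\mu n_0}.
\]
This is impossible for large $n_0$.
\end{proof}

\section{From measurable to tempered dichotomy}\label{sec:tempered}

\begin{theorem}\label{thm:temper}
A measurable exponential dichotomy is tempered under either of the following conditions:
\begin{enumerate}[(a)]
\item $\log^+\|A(\cdot)\|\in L^1(\Omega,\mathbb R)$;
\item for some tempered weight $C$, equation~\eqref{adm} has a solution in $\cT$ for every $g\in L^\infty_C$.
\end{enumerate}
\end{theorem}

Let $K$ and $\lambda$ be as in~\eqref{MED}. The weight $\kappa=1+\inf_{n\in\ZZ}K\circ\sigma^n$ is invariant, and $E=\{K\le\kappa\}$ is sweeping. For any visit times $i,j$ to $E$,
\begin{equation}\label{visits}
\|G_{i,j}\|\le\kappa^2e^{-\lambda|i-j|}.
\end{equation}
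It remains to control the Green function inside the blocks of $E$. To this end, let
\[
\Phi(\omega):=1+\max_{t_0\le m,n\le t_1}\|G_{n,m}\|.
\]

\begin{lemma}\label{lem:Phi}
If $\Phi$ is tempered, then so is the dichotomy.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}, $\Psi=\Phi e^{\lambda(t_1-t_0)}$ is tempered. We claim that
\[
\|G_{n,m}\|\le\kappa^2\Psi_m\Psi_ne^{-\lambda|n-m|}.
\]
This is clear if $m$ and $n$ lie in the same block. Otherwise, let $i$ be the first visit time after $\min\{m,n\}$, and $j\ge i$ the last visit time not exceeding $\max\{m,n\}$. For $k$ strictly between $m$ and $n$ we have $G_{n,m}=\pm G_{n,k}G_{k,m}$. Factoring at $i$ and $j$, and omitting factors with equal indices, we get $\|G_{n,m}\|\le\Phi_m\Phi_n\kappa^2e^{-\lambda(j-i)}$ from~\eqref{visits}. The claim follows, since $|n-m|-(j-i)$ is at most the total length of the blocks of $m$ and $n$. Consequently,
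\[
\|\cG(\omega,n)\|\le\big(\kappa^2\Psi\Psi^{(\lambda/2)}\big)(\omega)\,e^{-\lambda(\omega)|n|/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:temper}]
In both cases we show that $\Phi$ is tempered.

$(a)$ Let $[a,b)$ be a block and $m,n\in[a,b]$. Invariance of the splitting gives
\[
A_{n,a}G_{a,b}A_{b,m}=-A_{n,m}\Pi^u_m.
\]
This operator equals $G_{n,m}$ if $n<m$, and $G_{n,m}-A_{n,m}$ if $n\ge m$. Every forward product within $[t_0,t_1]$ has norm at most $P=\exp\sum_{t_0\le k<t_1}\log^+\|A(\sigma^k\omega)\|$. Hence $\Phi\le1+P+\kappa^2P^2$, and $P$ is tempered by Lemma~\ref{lem:blocks}.

$(b)$ Replacing $C$ by $1+C$, we may assume $C\ge1$. The weight $\hat C=\max_{t_0\le k\le t_1}C_k$ is tempered. For each block $[a,b)$ choose, measurably in its base point, times $m,n\in[a,b]$ and a unit vector $v$ with $\Phi_a\le1+2\|G_{n,m}v\|$. Put
\[
u=A_{a,m}\Pi^u_mv,\qquad w=G_{b,m}v,\qquad\Lambda=1+\|u\|+\|w\|.
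\]
Like $\hat C$ and $\Phi$, we regard $\Lambda$ as a weight that is constant along blocks.

We first show that $\Lambda$ is tempered. If $m=a$, then $\|u\|+\|w\|\le2\kappa^2+1$. Define $g_m=v/C_m$ for each block with $m>a$, and $g=0$ at all other times. The intervals $(a,b]$ are disjoint, so $g$ is a well-defined element of $L^\infty_C$. Let $f\in\cT$ be its output. On a block with $m>a$ we have $f_b-A_{b,a}f_a=A_{b,m}v/C_m$. Applying $G_{b,b}$ and $-G_{a,b}$ gives
\[
w=C_m(G_{b,b}f_b-G_{b,a}f_a),\qquad u=-C_m(G_{a,b}f_b+\Pi^u_af_a).
\]
Thus $\Lambda\le1+(2\kappa^2+1)\hat C\,(1+\|f_a\|+\|f_b\|)$ on every block, and $\Lambda$ is tempered by Lemma~\ref{lem:blocks}.

Next, for each block let $z_k=G_{k,m}v$ for $a\le k<b$, and $z_k=0$ otherwise. Then
\[
\Delta z=\delta_mv-\delta_au-\delta_bw,
\]
also when $m=a$ or $m=b$. Define $h\in L^0$ by $h=z/(\Lambda\hat C)$ on each block. At any time $k$, at most two blocks contribute to $(\Delta h)_k$, each with norm at most $1/C_k$. Hence $h-\mathbb Ah\in L^\infty_C$. This input has an output in $\cT$, which equals $h$ by Proposition~\ref{prop:forward}$(a)$. Finally, $G_{n,m}v$ equals $\Lambda\hat Ch_n$ if $n<b$, and $w$ if $n=b$. Therefore
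\[
\Phi\le1+2\Lambda\hat C\max_{t_0\le k\le t_1}(1+\|h_k\|),
\]
and the right-hand side is tempered.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main2}]
All implications from a dichotomy to admissibility are contained in Proposition~\ref{prop:forward}. Conversely, each admissibility condition in the two theorems yields a measurable dichotomy by Theorem~\ref{thm:converse}. This proves Theorem~\ref{main2}$(a)$, and Theorem~\ref{main} follows from Theorem~\ref{thm:temper}$(a)$. In each of the three pairs of Theorem~\ref{main2}$(b)$, the output space lies in $\cT$ and the input space contains $L^\infty_C$ for a tempered $C$. So Theorem~\ref{thm:temper}$(b)$ applies.
\end{proof}

\begin{remark}\label{rem:compact}
Suppose, as in~\cite{CD}, that the base is ergodic, $\log^+\|A\|$ is integrable, and the cocycle is compact or has negative index of compactness. The multiplicative ergodic theorem~\cite[Theorem A]{GTQ} provides, for a.e.~$\omega$, a closed subspace of finite codimension whose vectors decay exponentially. (If the top exponent is negative, take $X$ itself.) By the uniform boundedness principle, the hypothesis of Theorem~\ref{thm:exist} holds. In view of Theorem~\ref{thm:temper}$(a)$, uniqueness can then be omitted from each of $(ii)$--$(v)$ in Theorem~\ref{main}.
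\end{remark}

\begin{remark}
If $1+\|A\|$ is tempered, then $\mathbb A$ maps $\cT$ into itself. For complex $X$, multiplying $A$ by a scalar of modulus one does not affect~\eqref{TED}. Theorem~\ref{main2}$(b)$ thus takes the spectral form of Mather's theorem: a tempered dichotomy exists if and only if $\Id-\mathbb A$ is invertible on $\cT$, if and only if $z\,\Id-\mathbb A$ is invertible on $\cT$ for all $|z|=1$. The space $\cT$ does not depend on the cocycle.
\end{remark}

\section{Sharpness of the assumptions}\label{sec:sharp}
We first show that the integrability condition in Theorem~\ref{main} cannot be weakened, even in dimension one.

\begin{proposition}\label{prop:sharp}
Let the base be ergodic, and let $\varphi\colon\Omega\to[0,\infty)$ be measurable with $\int\varphi\,d\PP=\infty$. There is a cocycle on $X=\mathbb R$ with $\log^+|A|\le\varphi$ that satisfies $(ii)$--$(v)$ of Theorem~\ref{main} but has no tempered exponential dichotomy.
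\end{proposition}

\begin{proof}
The Birkhoff averages of $\varphi$ tend to $\infty$ a.e. For each $k\ge1$ we can therefore choose an integer $N_k\ge1$ such that, with $L_k=2^{k+1}N_k$, the set
\[
Q_k=\Big\{\sum_{0\le n<N_k}\varphi\circ\sigma^n\ge L_k\Big\}
\]
has measure at least $3/4$. Take a Rokhlin tower of height $L_k$ and measure at least $3/4$. One of its levels meets $Q_k$ in an $L_k$-sparse set $H_k$ with $1/(2L_k)\le\PP(H_k)\le1/L_k$. Put
\[
B=\bigcup_{k\ge1}\ \bigcup_{0\le n<N_k}\sigma^nH_k,\qquad A=e^\varphi\mathbf 1_B.
\]
Since $\PP(B)\le1/2$, ergodicity shows that for a.e.~$\omega$ both $\cA(\omega,n)$ and $\cA(\sigma^{-n}\omega,n)$ vanish for large $n$. Hence $\Pi^s=\Id$ is the only invariant splitting. It is a measurable dichotomy with $\lambda=1$ and $K=\sup_{n\ge0}e^n\cA(\cdot,n)$, and $\Kin,\Kout$ are finite. Proposition~\ref{prop:forward}$(b)$ gives $(ii)$--$(v)$.

Any weight $K$ as in~\eqref{TED} satisfies $K\ge\cA(\cdot,N_k)\ge e^{L_k}$ on $H_k$. Each set $\bigcup_{L_k\le n<2L_k}\sigma^{-n}H_k$ has measure at least $1/2$. So with probability at least $1/2$, a point $\omega$ lies in infinitely many of these sets, and then $\limsup_{n\to\infty}\frac1n\log K(\sigma^n\omega)\ge1/2$. Thus $K$ is not tempered.
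\end{proof}

\begin{remark}
The following restrictions in Theorem~\ref{main} are also necessary.
\begin{enumerate}[(1)]
\item \emph{The range $p\le q$.} If $p>q$, no pair $(L^p_D,L^q_C)$ is admissible. Take a set $F$ of positive measure on which $C$, $1/D$ and $(\|A\|/D)\circ\sigma^{-1}$ are bounded. Then $\mathbf 1_F(f-\mathbb Af)\in L^p$ for all $f\in L^p_D$. But $\PP$ has no atoms, so some $g\in L^q_C\setminus L^p$ is supported on $F$.

\item \emph{Uniqueness.} Let $A$ be twice the backward shift on $\ell^2(\mathbb N)$. It has a right inverse $T$ of norm $1/2$, and $f=-\sum_{n\ge1}T^n(g\circ\sigma^n)$ solves~\eqref{adm} for every bounded $g$. However, $A$ fixes the vector $(2^{-j})_j$, so there is no dichotomy by Proposition~\ref{prop:forward}$(a)$.

\item \emph{Aperiodicity.} If $\Omega$ is a single point and $A=-\Id$, then $\Id-\mathbb A$ is invertible, but there is no dichotomy.

\item \emph{Separability.} On $X=\ell^2(\Omega)$, let $A(\omega)x=\langle x,e_\omega\rangle e_{\sigma\omega}$. A Bochner measurable function involves, a.e., only countably many coordinates, so $\mathbb A=0$ on such functions. The bounded complete orbits $(e_{\sigma^n\omega})_{n\in\ZZ}$ exclude a tempered dichotomy.

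\item \emph{The class of inputs in $(v)$.} Lipschitz inputs do not suffice. Let $\sigma$ be the rotation of $\mathbb R/\ZZ$ by the golden mean $\alpha$, and let $A=-1$, which has no dichotomy. Since $|1+e^{2\pi ik\alpha}|\ge c/(1+|k|)$ for some $c>0$, Fourier series give an $L^2$ solution for every Lipschitz $g$. It is unique in $L^0$ because $\sigma^2$ is ergodic.
\end{enumerate}
\end{remark}

\section{Admissibility along orbits}\label{sec:orbits}
We close with an application to admissibility of Chow--Leiva type. For a weight $C$, let $\ell^\infty_C(\omega)$ be the space of $x\in X^\ZZ$ with $\sup_nC(\sigma^n\omega)\|x_n\|<\infty$. Call $(\ell^\infty_D,\ell^\infty_C)$ \emph{admissible along orbits} if for a.e.~$\omega$ and every $y\in\ell^\infty_C(\omega)$ there is exactly one $x\in\ell^\infty_D(\omega)$ with $\Delta x=y$.

A tempered dichotomy implies this property with $D\equiv1$ and $C=K$, by~\cite[Theorem 1]{DZZ}. For general cocycles, the converse in~\cite[Theorem 2]{DZZ} assumes three exponentially weighted pairs, together with measurability and invariant bounds for the solution operators of two of them. Over the bases considered here, one pair is enough.

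\begin{theorem}
Let $\cA$ be a linear cocycle for which $(\ell^\infty_D,\ell^\infty_C)$ is admissible along orbits. Then $\cA$ admits a measurable exponential dichotomy. The dichotomy is tempered if $\log^+\|A(\cdot)\|\in L^1(\Omega,\mathbb R)$, or if $C$ and $D$ are tempered.
\end{theorem}

\begin{proof}
Let $\cY$ consist of those $f\in L^0$ for which $(D\|f\|)^{(0)}=\sup_n(D\|f\|)\circ\sigma^n$ is finite a.e., with the metric given by $\int\min\{1,(D\|f\|)^{(0)}\}\,d\PP$. As in the case of $\cT$, this is a function space. It lies in $\cT$ if $D$ is tempered.

For $g\in L^\infty_C$, let $x(\omega)\in\ell^\infty_D(\omega)$ be the solution with input $(g(\sigma^n\omega))_{n\in\ZZ}$. By uniqueness and the selection theorem, $x$ is measurable and $x_n(\omega)=x_0(\sigma^n\omega)$. Hence $f=x_0$ belongs to $\cY$ and solves~\eqref{adm}. Any solution in $\cY$ restricts to a solution in $\ell^\infty_D(\omega)$ along a.e.~orbit, so it equals $f$. Thus $(\cY,L^\infty_C)$ is admissible, and the claims follow from Theorems~\ref{thm:converse} and~\ref{thm:temper}.
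\end{proof}

\end{document}
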